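\documentclass[12pt,a4paper]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=152mm,textheight=224mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Rdd}{{\R^{2d}}}
\newcommand{\ltd}{L^2(\R^d)}
\newcommand{\W}{\mathrm W}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bA}{{\bm{\mathcal A}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\eps}{\varepsilon}
\renewcommand*{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Uncertainty Principles on Cones]{Uncertainty Principles on Cones for
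Metaplectic Time-Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the directions in which a time-frequency representation must
decay for a Hardy-type uncertainty principle to hold. Fast Gaussian decay in an
arbitrarily thin conic neighborhood of a closed cone forces a short-time Fourier
transform to vanish if and only if the cone meets every Lagrangian subspace. The
same criterion holds for every sesquilinear metaplectic time-frequency
representation, and it is equivalent to a H\"older estimate that is uniform in
both functions. These results follow from a lower bound, valid for arbitrary
$L^2$-functions, along large Lagrangian discs.

\noindent\textbf{81S07, 81S30, 42B10.}
\end{abstract}
\maketitle

\section{Introduction}

A qualitative uncertainty principle says that a time-frequency representation
which is too small at infinity is zero. The model case is the short-time Fourier
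transform
\[
V_gf(x,\omega)=\int_\Rd f(t)\,\overline{g(t-x)}\,e^{-2\pi i\omega\cdot t}\,dt,
\qquad f,g\in\ltd .
\]
It vanishes identically if its support has finite measure \cite{Jam,Jan}, if
$|V_gf(z)|\le Ce^{-\alpha|z|^2}$ for some $\alpha>\pi/2$ \cite{GZ,BDJ}, or if it
is integrable against $e^{\pi|x\cdot\omega|}$ \cite{Dem}. These are the theorems
of Benedicks, Hardy, and Beurling in phase space. Gr\"ochenig and Shafkulovska
\cite{GS1,GS2} transferred them to the metaplectic time-frequency representations
of Cordero and Rodino \cite{CR} and determined which members of this class obey
them.

The hypotheses of these three theorems involve almost every direction of phase
space. In this article we ask which directions are actually needed. There is an
obvious obstruction. If $f$ and $g$ have compact support, then $V_gf$ vanishes at
large distance from $\{0\}\times\Rd$, and a metaplectic operator moves this
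subspace to any other Lagrangian subspace. We will show that there is no other
obstruction.

To state the results, let
$\rho(x,\omega)f(t)=e^{-\pi i x\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x)$ be the
symmetric time-frequency shift and
$\J=\begin{psmallmatrix}0&I\\-I&0\end{psmallmatrix}$. For a symplectic matrix
$\A$, let $\hat\A$ be a unitary operator with
$\hat\A\rho(z)\hat\A^{-1}=\rho(\A z)$. The metaplectic time-frequency
representation of $\bA\in\Sp(4d,\R)$ is
\[
\W_\bA(f,g)=\hat\bA(f\otimes\overline g),\qquad f,g\in\ltd .
\]
Split $\bA$ into $d\times d$ blocks $A_{ij}$ and set
\begin{equation}\label{eq:Theta}
E=\begin{pmatrix}A_{11}&A_{13}\\A_{21}&A_{23}\end{pmatrix},\qquad
\Theta=E\J E^t,\qquad H_\bA=\Theta(\Rdd).
\end{equation}
Since $\Theta$ is skew-symmetric, $(\Theta a,\Theta b)\mapsto a\cdot\Theta b$ is a
symplectic form on $H_\bA$. We write $\dim H_\bA=2k$ and denote by $\Lag(\bA)$ the
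set of Lagrangian subspaces of $H_\bA$, that is, of the $k$-dimensional subspaces
on which this form vanishes. For the short-time Fourier transform, the ambiguity
function, and the Wigner distribution, $k=d$ and $\Lag(\bA)$ consists of the usual
Lagrangian subspaces of $\Rdd$. Finally, for a cone $\Gamma\subseteq\Rdd$ and
$0<\eps\le\frac12$, let
\[
\Gamma_\eps=\bigcup_{v\in\Gamma}B(v,\eps|v|)
\]
be its conic $\eps$-neighborhood.

Our main result is the following dichotomy.

\begin{theorem}[Hardy-type]\label{thm:cones}
Let $\bA\in\Sp(4d,\R)$ and let $\Gamma\subseteq\Rdd$ be a closed cone, not
necessarily convex.

\emph{\textbf{Alternative I.}} Assume that $\Gamma\cap\ell=\{0\}$ for some
$\ell\in\Lag(\bA)$. Then there are $\eps>0$ and non-zero Schwartz functions $f,g$
such that $\W_\bA(f,g)$ vanishes on $\Gamma_\eps$ outside a bounded set.

\emph{\textbf{Alternative II.}} Assume that $\Gamma\cap\ell\ne\{0\}$ for all
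$\ell\in\Lag(\bA)$. Then for every $0<\eps\le\frac12$ there is an
$\alpha=\alpha(\bA,\eps)$ with the following property. If $f,g\in\ltd$ satisfy
\begin{equation}\label{eq:hardy}
\int_{\Gamma_\eps}|\W_\bA(f,g)(\lambda)|\,e^{\alpha|\lambda|^2}\,d\lambda<\infty,
\end{equation}
then $f\equiv0$ or $g\equiv0$.
\end{theorem}

No decay or smoothness of $f$ and $g$ is assumed, and nothing is assumed outside
$\Gamma_\eps$. Alternative~II follows from a lower bound that every non-zero
representation obeys.

\begin{theorem}[Lagrangian discs]\label{thm:discs}
Let $\bA\in\Sp(4d,\R)$ with $k\ge1$, and let $0<\eps\le\frac12$. There is a
constant $C=C(\bA,\eps)$ with the following property. For all non-zero
$f,g\in\ltd$ and all sufficiently large $r$, there exist $t\in[r,Cr]$ and
$\ell\in\Lag(\bA)$ such that
\[
\int_{B(\lambda,\eps t)}|\W_\bA(f,g)|\ \ge\ e^{-Cr^2}
\qquad\text{for every }\lambda\in\ell\text{ with }|\lambda|\le t .
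\]
\end{theorem}

We will derive the following consequences, stated here for $V_gf$.
\begin{enumerate}
\item[(i)] (Thin cones): Decay near a half-space of dimension $d+1$ in $\Rdd$
suffices for a Hardy-type theorem, whereas decay near a subspace of dimension $d$
never does, see Corollary~\ref{cor:examples}.
\item[(ii)] (Supports): If $V_gf\not\equiv0$, then the asymptotic cone of its
support contains a Lagrangian subspace, see Corollary~\ref{cor:support}.
\item[(iii)] (Stability): In Alternative~II, the energy of $V_gf$ in a ball is
controlled by a power of its energy in the part of $\Gamma_\eps$ outside the ball.
The constants depend neither on $f$ nor on the window $g$, see
Theorem~\ref{thm:holder}.
\end{enumerate}

For $\Gamma=\Rdd$, Theorem~\ref{thm:cones} is the dichotomy of \cite{GS2} between
$k=0$ and $k\ge1$, where an explicit $\alpha$ is given. The closest directional
result that we know is due to Janssen \cite{Jan}: the support of a Wigner
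distribution meets a half-space in a set of measure zero or infinity. Anisotropic
conditions for pairs $(f,\hat\A f)$ are studied in \cite{CGP}, and holes in the
support of ambiguity functions in \cite{DJLT}.

The usual proofs of uncertainty principles for $V_gf$ rest on the fact that
$V_gf(z)V_gf(-z)$ is, up to a chirp and a rotation, its own Fourier transform
\cite{Jam,GZ,BDJ}. That argument applies to cones with $\Gamma\cup(-\Gamma)=\Rdd$,
and so it would yield Theorem~\ref{thm:cones} for $d=1$. For $d\ge2$, however,
$\Gamma_\eps$ may occupy an arbitrarily small portion of phase space, and we need
a different argument.

\textbf{Proof Method.}
We call a ball on which $V_gf$ is very small a hole. A hole forbids certain
differences between the points where $f$ and $g$ are both large in phase space.
The set of these points therefore has an exposed edge. After a localization at
this edge, $V_gf$ has a bounded holomorphic extension in one direction, and all
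holes of a suitable smaller size spread in this direction. The localized function
is again a short-time Fourier transform, so the step can be repeated. If every
Lagrangian subspace carries a hole, then each step produces a new direction, and
after $2d$ steps a hole covers the origin.

Localization by a Gaussian at an exposed point is familiar from Holmgren's theorem
and the FBI transform \cite{Hor,Sjo}. Our hypothesis on holes resembles the
porosity conditions for the fractal uncertainty principle \cite{BD,Coh}, but we
use no results from that theory. The passage from $V_gf$ to $\W_\bA$ is the method
of \cite{GS1,GS2}.

\textbf{Outline.}
Section~2 contains the facts on Gaussians and metaplectic representations that we
need. Section~3 is the core of the paper and proves a uniform version of
Theorem~\ref{thm:discs} for the short-time Fourier transform. In Section~4 we
deduce Theorems~\ref{thm:cones} and~\ref{thm:discs} and give examples. Section~5
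treats the quantitative version. Section~6 discusses the scope of the results, and
an appendix supplies three elementary computations.

\section{Preliminaries}

\subsection{Symplectic notation}
We write $[z,w]=\J z\cdot w$ for the symplectic form on $\Rdd$, and
$N^\sigma=\{z:[n,z]=0\text{ for all }n\in N\}$ for the symplectic complement of a
subspace $N$. Balls are open and Euclidean, and $B_r=B(0,r)$. We refer to
\cite{Fol,Gro} for the following standard facts. We have
\[
\rho(z)\rho(w)=e^{\pi i[z,w]}\rho(z+w),\qquad
|V_gf(z)|=|\langle f,\rho(z)g\rangle|,
\]
and $\|V_gf\|_2=\|f\|_2\|g\|_2$. For $\zeta\in\Rdd$ and $\A\in\Sp(2d,\R)$,
\begin{equation}\label{eq:cov}
|V_{\rho(\zeta)g}\,\rho(\zeta)f|=|V_gf|,\qquad
|V_{\hat\A g}\hat\A f|=|V_gf|\circ\A^{-1}.
\end{equation}
The symplectic group acts transitively on the Lagrangian subspaces, and its
subgroup of orthogonal matrices acts transitively on the unit sphere.

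The next lemma is the only place where Lagrangian subspaces enter the main
argument. It is proved in the appendix.

\begin{lemma}\label{lem:adapted}
For every subspace $N\subseteq\Rdd$ there are mutually orthogonal subspaces
$\ell_1\subseteq N$ and $\ell_2\subseteq N^\sigma$ such that $\ell_1+\ell_2$ is
Lagrangian.
\end{lemma}

\subsection{Gaussians}
Let $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$ and $\varphi_w=\rho(w)\varphi$, so that
\[
|\langle\varphi_w,\varphi_{w'}\rangle|=e^{-\pi|w-w'|^2/2}.
\]
The function $\varphi$ is an eigenfunction of $\hat\A$ whenever $\A$ is symplectic
and orthogonal. Given $f,g\in\ltd$, we always write
\[
F(w)=\langle f,\varphi_w\rangle,\qquad G(w)=\langle g,\varphi_w\rangle .
\]
These functions are continuous and vanish at infinity, and
$\|F\|_\infty\le\|F\|_2=\|f\|_2$. Moreover, $f=\int F(w)\varphi_w\,dw$ weakly, and
$\|\int_DF(w)\varphi_w\,dw\|_2\le\|f\|_2$ for every measurable set
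$D\subseteq\Rdd$. Gaussian tails in $\Rdd$ will be estimated by
\begin{equation}\label{eq:tail}
\int_{|u|\ge a}e^{-c|u|^2}\,du\le(2\pi/c)^d\,e^{-ca^2/2}.
\end{equation}

\begin{lemma}\label{lem:moyal}
For all $f,g\in\ltd$ and $\zeta,u\in\Rdd$,
\begin{align}
|F(\zeta)G(\zeta-u)|&\le\int_\Rdd|V_gf(z)|\,e^{-\pi|z-u|^2/2}\,dz,
\label{eq:moyal1}\\
\int_\Rdd|F(\zeta)G(\zeta-u)|^2\,d\zeta
&=\int_\Rdd|V_gf(z)|^2\,e^{-\pi|z-u|^2}\,dz .\label{eq:moyal2}
\end{align}
\end{lemma}

\begin{proof}
By the orthogonality relations,
\[
F(\zeta)\overline{G(\zeta-u)}=\int_\Rdd\langle f,\rho(z)g\rangle\,
\overline{\langle\varphi_\zeta,\rho(z)\varphi_{\zeta-u}\rangle}\,dz .
\]
The second inner product equals
$c\,e^{2\pi i[\zeta,z]}\langle\varphi,\rho(z)\varphi_{-u}\rangle$, where $|c|=1$
and $c$ is independent of $z$. Its modulus is $e^{-\pi|z-u|^2/2}$. This gives
\eqref{eq:moyal1}, and Plancherel's theorem gives \eqref{eq:moyal2}.
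\end{proof}

For $0<\kappa\le1$ we define the localization operator
\[
K=\int_\Rdd\gamma(u)\rho(u)\,du,\qquad
\gamma(u)=\kappa^{-d}e^{-\pi|u|^2/\kappa}.
\]
Since $\gamma$ is an even probability density, $K$ is a self-adjoint contraction
and
\begin{equation}\label{eq:Kconv}
|V_g(Kf)|\le\gamma*|V_gf| .
\end{equation}
With $q=(2-\kappa)/(2+\kappa)$, Mehler's formula reads (see the appendix)
\begin{equation}\label{eq:mehler}
K\varphi_w=(1+\kappa/2)^{-d}\,e^{-\pi(1-q^2)|w|^2/2}\,\varphi_{qw}.
\end{equation}
Note that $0<q<1$, $1-q\le\kappa$, and $\|K\varphi_w\|_2\le e^{-\kappa|w|^2}$.

\subsection{Metaplectic time-frequency representations}
Let $0\le k\le d$. We split $x=(x_1,x_2)$ and $\omega=(\omega_1,\omega_2)$
according to $\Rd=\R^k\times\R^{d-k}$, and we write $z=(z_1,z_2)$ with
$z_j=(x_j,\omega_j)$. The partial short-time Fourier transform is
\[
V^k_gf(z_1,z_2)=V_{g(\cdot,-\omega_2)}\big(f(\cdot,x_2)\big)(z_1).
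\]
Thus $V^d_gf=V_gf$ and $V^0_gf(x,\omega)=f(x)\overline{g(-\omega)}$. We use the
following normal form \cite[Lem.~4.1, Lem.~4.3]{GS2}, which is based on
\cite{GS1}.

\begin{proposition}\label{prop:normal}
For every $\bA\in\Sp(4d,\R)$ there are $0\le k\le d$,
$\Omega\in\mathrm{GL}(2d,\R)$, and $\A,\B\in\Sp(2d,\R)$ such that
\begin{equation}\label{eq:normal}
|\W_\bA(f,g)(\lambda)|=|\det\Omega|^{-1/2}\,
\big|V^k_{\hat\B g}\hat\A f(\Omega^{-1}\lambda)\big|,\qquad f,g\in\ltd .
\end{equation}
\end{proposition}

The number $k$ is called the uncertainty rank of $\bA$ in \cite{GNS}. It agrees
with the number $k$ of the introduction.

\begin{lemma}\label{lem:intrinsic}
In the notation of Proposition~\ref{prop:normal},
$H_\bA=\Omega(\R^{2k}\times\{0\})$, and $\Lag(\bA)$ consists of the spaces
$\Omega(\ell\times\{0\})$, where $\ell\subseteq\R^{2k}$ is Lagrangian.
\end{lemma}

\begin{proof}
Replace $f$ by $\rho(w)f$ in \eqref{eq:normal}. The left-hand side is translated
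by $Ew$, with $E$ from \eqref{eq:Theta}. The right-hand side is translated by
$\Omega P\A w$, where $P$ is the projection that sets $\omega_2$ equal to zero. A
non-zero $L^2$-function has no periods, so $E=\Omega P\A$. Hence
$\Theta=\Omega P\J P\,\Omega^t$, and $P\J P(z_1,z_2)=(\J z_1,0)$. It follows that
$z_1\mapsto\Omega(z_1,0)$ maps $\R^{2k}$ onto $H_\bA$ and preserves the symplectic
forms up to sign.
\end{proof}

\section{An uncertainty principle for the short-time Fourier transform}

In this section we prove the following version of Theorem~\ref{thm:discs}, in
which all constants are independent of $f$ and $g$.

\begin{theorem}\label{thm:stft}
For $d\ge1$ and $0<\eps<1$ there is a constant $C=C(d,\eps)$ with the following
property. Let $\|f\|_2=\|g\|_2=1$ and $r\ge C$, and assume that
$\|V_gf\|_{L^2(B_r)}\ge e^{-r^2}$. Then there exist $t\in[r,Cr]$ and a Lagrangian
subspace $\ell\subseteq\Rdd$ such that
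\[
\int_{B(z,\eps t)}|V_gf|\ \ge\ e^{-Cr^2}
\qquad\text{for every }z\in\ell\text{ with }|z|\le t .
\]
\end{theorem}

\subsection{The proof strategy}
Throughout this section $\|f\|_2,\|g\|_2\le1$, so that $|F|$, $|G|$, and $|V_gf|$
are bounded by $1$. For $s>0$ let
\[
X_s(f,g)=\big\{\zeta\in\Rdd:\ |F(\zeta)G(\zeta')|\ge e^{-s^2}
\text{ for some }\zeta'\text{ with }|\zeta-\zeta'|\le s\big\}.
\]
We call such a $\zeta'$ a partner of $\zeta$, and we write $X_s$ for $X_s(f,g)$.
These sets are compact and increase with $s$. If the same time-frequency shift is
applied to $f$ and $g$, then all $X_s$ are translated, while $|V_gf|$ is unchanged
by \eqref{eq:cov}.

The induction runs over the dimension of a subspace $N$ along which the holes have
already been spread.

\begin{definition}\label{def:holes}
Let $N\subseteq\Rdd$ be a subspace. The pair $(f,g)$ has
\emph{$(\eps,C,r)$-holes along $N$} if, for every $t\in[r,Cr]$ and every Lagrangian
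subspace $\ell$, there is a $v\in\ell$ with $|v|\le1$ such that
\begin{equation}\label{eq:holes}
\int_{B(t(v+n),\,\eps t)}|V_gf|\ \le\ e^{-Cr^2}
\qquad\text{for all }n\in N\text{ with }|n|\le C .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:induction}
For $0\le j\le2d$ and $0<\eps<1$ there is a constant $C=C_j(d,\eps)\ge1$ with the
following property. If $r\ge C$ and $(f,g)$ has $(\eps,C,r)$-holes along a
subspace of dimension $j$, then $X_r(f,g)=\emptyset$.
\end{proposition}

The case $j=2d$ is easy, and the case $j=0$ implies Theorem~\ref{thm:stft}. The
passage from $j+1$ to $j$ has three steps.
\begin{enumerate}
\item[(i)] A hole centered in $N^\sigma$ yields a large ball that is disjoint from
$X_s$ (Lemma~\ref{lem:difference}).
\item[(ii)] We push a paraboloid through this ball until it touches $X_s$. Near
the point of contact, even a set $X_S$ with $S$ much larger than $s$ lies on one
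side of a hyperplane (Lemma~\ref{lem:exposed}).
\item[(iii)] We localize $f$ at this point and spread the holes in a direction
$n\notin N$ (Lemma~\ref{lem:spread}).
\end{enumerate}

\subsection{Holes produce an edge}
The first lemma uses that the left-hand side of \eqref{eq:moyal1} is a product.

\begin{lemma}\label{lem:difference}
Let $s\ge d$ and $a\ge8s$, and assume that $\int_{B(p,a)}|V_gf|\le e^{-3s^2}$.
Then $|\zeta-\zeta_1-p|>a/2$ for all $\zeta,\zeta_1\in X_s$.
\end{lemma}

\begin{proof}
Suppose that $|\zeta-\zeta_1-p|\le a/2$. Let $\zeta_1'$ be a partner of $\zeta_1$
and $u=\zeta-\zeta_1'$. Then $B(u,3s)\subseteq B(p,a)$, and both $|F(\zeta)|$ and
$|G(\zeta_1')|$ are at least $e^{-s^2}$. By \eqref{eq:moyal1} and \eqref{eq:tail},
\[
e^{-2s^2}\le|F(\zeta)G(\zeta-u)|\le e^{-3s^2}+4^de^{-9\pi s^2/4}.
\]
This is false for $s\ge d$.
\end{proof}

The second lemma is purely geometric.

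\begin{lemma}\label{lem:exposed}
Let $0<\eps,\beta<1$, $T>0$, and $R=\beta\eps^2T/32$, and let
$m\ge64(\beta\eps)^{-2}$ be an integer. Let
$Y_0\subseteq\dots\subseteq Y_m$ be compact subsets of $\Rdd$ with $0\in Y_0$.
Assume that $|p|\le T$ and that $|\zeta-p|>\eps T/2$ for all $\zeta\in Y_m$. Then
there are an index $i<m$, a point $\zeta_0\in Y_i$, and a unit vector $\nu$ such
that $\nu\cdot p\ge\eps|p|/9>0$ and
\[
\nu\cdot(\zeta-\zeta_0)\le\beta R\qquad
\text{for all }\zeta\in Y_{i+1}\cap B(\zeta_0,R).
\]
\end{lemma}

\begin{proof}
Since $0\in Y_m$, we have $p\ne0$. Let $e=p/|p|$ and
$\zeta^\perp=\zeta-(e\cdot\zeta)e$, and put
\[
\psi(\zeta)=e\cdot\zeta-\frac{16\,|\zeta^\perp|^2}{\eps^2T},\qquad
h_i=\max\{\psi(\zeta):\zeta\in Y_i,\ e\cdot\zeta\le|p|\}.
\]
Then $0\le h_0\le\dots\le h_m\le T$. Hence $h_{i+1}-h_i\le T/m\le\beta R/2$ for
some $i<m$. Let $\zeta_0\in Y_i$ be a point where $h_i$ is attained. From
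$\psi(\zeta_0)\ge0$ we get $|\zeta_0^\perp|\le\eps T/4$. Since
$|\zeta_0-p|>\eps T/2$, it follows that $|p|-e\cdot\zeta_0>\eps T/4\ge R$.

Consequently, every $\zeta\in Y_{i+1}\cap B(\zeta_0,R)$ satisfies
$e\cdot\zeta\le|p|$ and thus $\psi(\zeta)\le h_{i+1}$. As $\psi$ is quadratic,
\[
\nabla\psi(\zeta_0)\cdot(\zeta-\zeta_0)
=\psi(\zeta)-\psi(\zeta_0)+\frac{16\,|\zeta^\perp-\zeta_0^\perp|^2}{\eps^2T}
\le\frac{\beta R}2+\frac{16R^2}{\eps^2T}=\beta R .
\]
Finally, $\nabla\psi(\zeta_0)\cdot e=1$ and
$1\le|\nabla\psi(\zeta_0)|\le1+8/\eps\le9/\eps$. We may therefore take
$\nu=\nabla\psi(\zeta_0)/|\nabla\psi(\zeta_0)|$.
\end{proof}

\subsection{An edge spreads the holes}
The point of the next lemma is that the loss in (i) does not depend on $\beta$,
whereas the gain in (ii) becomes arbitrarily large as $\beta\to0$.

\begin{lemma}\label{lem:spread}
Let $M\ge3$, $0<\beta\le1/(12M)$, and $0<\kappa\le\beta^2$. There is an
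$s_*=s_*(d,M,\kappa)$ with the following property. Let $s\ge s_*$,
$S=s/\sqrt\kappa$, and $R=s/\kappa$. Assume that $0\in X_s$ and that, for some
unit vector $n$,
\begin{equation}\label{eq:edge}
[n,\zeta]\le\beta R\qquad\text{for all }\zeta\in X_S\cap B_R .
\end{equation}
Then there is a function $f^\sharp$ with $\|f^\sharp\|_2\le1$ such that
\begin{enumerate}
\item[(i)] $X_{2s}(f^\sharp,g)\ne\emptyset$;
\item[(ii)] if $z\in\Rdd$ and $\tau_0\in\R$ satisfy $|z|,|\tau_0|\le Ms$ and
$\int_{B(z+\tau_0n,\,2s/M)}|V_gf|\le e^{-S^2}$, then
\[
|V_gf^\sharp(z)|\le\exp\Big(-\frac{s^2}{40\beta M^5}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the metaplectic operator of a suitable orthogonal symplectic matrix to $f$
and $g$. This rotates $|F|$, $|G|$, and $|V_gf|$, so we may assume that
$n=(0,e_1)$. Then $[n,w]=w_1$ is the first coordinate of $w$, and $\rho(\tau n)$ is
the multiplication by $e^{2\pi i\tau x_1}$, where $x_1$ is the first coordinate of
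$x\in\Rd$. We record that
\[
\kappa R^2=s^2/\kappa=S^2,\qquad S\le\beta R,\qquad
\kappa R=s\le\beta S\le\frac S{12M}.
\]
Below, $s_*$ is taken so large that constants and powers of $\kappa^{-1}$ and $R$
are absorbed by the exponentials.

\emph{Step 1: Localization.} Split $\Rdd$ into the sets
\[
D_1=\{w\in B_R:w_1\le\beta R\},\qquad D_2=B_R\setminus D_1,\qquad
D_3=\Rdd\setminus B_R ,
\]
and write $f=f_1+f_2+f_3$ with $f_i=\int_{D_i}F(w)\varphi_w\,dw$. Let $b=2\beta R$,
let $\Pi$ be the multiplication by the indicator function of $\{x_1\le b\}$, and
set
\[
f^\flat=\Pi Kf_1,\qquad\text{so that}\quad\|f^\flat\|_2\le1 .
\]
We claim that
\begin{equation}\label{eq:flat}
|V_gf^\flat(z)-V_g(Kf)(z)|\le e^{-S^2/6}\qquad\text{for }|z|\le S/4 .
\end{equation}
We have $Kf-f^\flat=(1-\Pi)Kf_1+Kf_2+Kf_3$. For $w\in D_1$, the Gaussian
$\varphi_{qw}$ is centered in $\{x_1\le\beta R\}$, at distance at least $S$ from
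$\{x_1>b\}$. Hence \eqref{eq:mehler} gives
\begin{equation}\label{eq:f1}
\|(1-\Pi)Kf_1\|_2\le|B_R|
\Big(\sqrt2\int_S^\infty e^{-2\pi u^2}du\Big)^{1/2}\le|B_R|\,e^{-\pi S^2}.
\end{equation}
By \eqref{eq:mehler} and \eqref{eq:tail},
\[
\|Kf_3\|_2\le\int_{D_3}e^{-\kappa|w|^2}dw\le(2\pi/\kappa)^de^{-S^2/2}.
\]
For the remaining term we also expand $g$ and obtain
\[
|V_g(Kf_2)(z)|\le\int_{D_2}\int_\Rdd
|F(w)G(w')|\,e^{-\pi|qw-z-w'|^2/2}\,dw'\,dw .
\]
By \eqref{eq:edge}, $D_2$ is disjoint from $X_S$. Thus $|F(w)G(w')|<e^{-S^2}$ if
$w\in D_2$ and $|w-w'|\le S$. If instead $|w-w'|>S$, then
\[
|qw-z-w'|\ge|w-w'|-\kappa R-S/4\ge|w-w'|/2 .
\]
Therefore
$|V_g(Kf_2)(z)|\le|B_R|\big(2^de^{-S^2}+16^de^{-\pi S^2/16}\big)$. Since
$\pi/16>1/6$, the three estimates prove \eqref{eq:flat}.

\emph{Step 2: Definition of $f^\sharp$ and proof of \textup{(i)}.} Put
\[
y=\frac{\kappa s}{4\pi\beta},\qquad
f^\sharp(x)=e^{2\pi y(x_1-b)}f^\flat(x).
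\]
Then $\|f^\sharp\|_2\le1$, because $f^\flat$ is supported in $\{x_1\le b\}$.
Moreover, $2\pi yb=s^2$ and $y\le s/2$.

Since $B_S\subseteq D_1$, we have
$|\langle f_1,\varphi\rangle-F(0)|\le4^de^{-\pi S^2/4}$. Together with
\eqref{eq:f1} and $K\varphi=(1+\kappa/2)^{-d}\varphi$, this gives
\[
|\langle f^\flat,\varphi\rangle|\ge2^{-d}|F(0)|-e^{-S^2/6}\ge e^{-s^2}|F(0)| .
\]
In the last step we used $|F(0)|\ge e^{-s^2}$ and $S\ge36s$. For $w=(-ye_1,0)$ we
have $\varphi_w(x)=e^{-2\pi yx_1-\pi y^2}\varphi(x)$, and hence
\[
|\langle f^\sharp,\varphi_w\rangle|
=e^{-2\pi yb-\pi y^2}|\langle f^\flat,\varphi\rangle|\ge e^{-3s^2}|F(0)| .
\]
Let $\zeta'$ be a partner of $0\in X_s$. Then $|w-\zeta'|\le2s$ and
$|\langle f^\sharp,\varphi_w\rangle G(\zeta')|\ge e^{-4s^2}$. Thus
$w\in X_{2s}(f^\sharp,g)$.

\emph{Step 3: Proof of \textup{(ii)}.} Let $I=[\tau_0-s/M,\tau_0+s/M]$. For
$\tau\in I$, the ball $B(z+\tau n,s/M)$ lies in $B(z+\tau_0n,2s/M)$, and
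$|z+\tau n|\le3Ms\le S/4$. By \eqref{eq:Kconv}, \eqref{eq:tail}, and
\eqref{eq:flat},
\begin{equation}\label{eq:onI}
|V_gf^\flat(z+\tau n)|\le\kappa^{-d}e^{-S^2}+2^de^{-\pi S^2/(2M^2)}+e^{-S^2/6}
\le e^{-S^2/M^2},\qquad\tau\in I .
\end{equation}
The function
\[
h(\tau)=\int_\Rd e^{-2\pi i\tau(x_1-b)}f^\flat(x)\,\overline{\rho(z)g(x)}\,dx
\]
is holomorphic in the upper half-plane, continuous on its closure, and bounded by
$1$. It satisfies $|h(\tau)|=|V_gf^\flat(z+\tau n)|$ for real $\tau$, and
$|h(iy)|=|V_gf^\sharp(z)|$. Now $\log|h|$ is dominated by the Poisson integral of
its boundary values, and $\tau^2+y^2\le2M^2s^2$ on $I$. Thus \eqref{eq:onI} yields
\[
\log|h(iy)|\le-\frac{S^2}{M^2}\int_I\frac{y\,d\tau}{\pi(\tau^2+y^2)}
\le-\frac{S^2y}{\pi M^5s}=-\frac{s^2}{4\pi^2\beta M^5}.
\]
Since $4\pi^2<40$, this proves (ii).
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
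Let $j=2d$ and $C=\max(8/\eps,d)$. With $t=8r/\eps$ and $n=-v$, condition
\eqref{eq:holes} gives $\int_{B_{8r}}|V_gf|\le e^{-3r^2}$. A point $\zeta\in X_r$
would contradict Lemma~\ref{lem:difference} with $p=0$ and $\zeta_1=\zeta$.

Now let $j<2d$, and assume that the proposition holds for $j+1$ and all $\eps$.

\emph{Step 1: The constants.} We choose, in this order,
\[
C'=C_{j+1}(d,\eps/2),\qquad M=\frac{18\,C'^2}{\eps},\qquad
\beta=\frac1{200\,C'M^5},\qquad m=\Big\lceil\frac{64}{\beta^2\eps^2}\Big\rceil .
\]
For $0\le i\le m$ let $\kappa_i=\beta^{2^{m-i}}$. Given $r$, put
\[
R=r/\kappa_0,\qquad T=\frac{32R}{\beta\eps^2},\qquad s_i=\kappa_iR .
\]
Then $r=s_0<\dots<s_m=\beta R$. For $i<m$ we have $\kappa_i\le\beta^2$ and
$s_{i+1}=s_i/\sqrt{\kappa_i}$. The ratios $R/r$ and $T/r$ depend only on $d$, $j$,
and $\eps$. We can therefore fix $C$ so large that
\[
Cr\ge\max(T,2C'R),\qquad Cr^2\ge3R^2,\qquad C\ge\max(d,10C'/\eps),
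\]
that $C\ge s_*(d,M,\kappa_i)$ for all $i<m$, and that $|B_{C's}|\le e^{s^2}$ for
all $s\ge C$.

Let $r\ge C$ and $\dim N=j$, and let $(f,g)$ have $(\eps,C,r)$-holes along $N$.
Suppose that $X_r\ne\emptyset$. After a common time-frequency shift of $f$ and $g$,
we have $0\in X_r$.

\emph{Step 2: A new direction.} Let $\ell=\ell_1+\ell_2$ be the Lagrangian subspace
of Lemma~\ref{lem:adapted}. Let $v=v_1+v_2\in\ell_1+\ell_2$ be the vector that
Definition~\ref{def:holes} provides for $t=T$. By orthogonality,
$|v_1|,|v_2|\le1$. Taking $n=-v_1$ in \eqref{eq:holes}, we find that
\[
\int_{B(p,\eps T)}|V_gf|\le e^{-3s_m^2},\qquad\text{where }p=Tv_2\in N^\sigma .
\]
Since $8s_m\le\eps T$, Lemma~\ref{lem:difference} with $\zeta_1=0$ shows that
$|\zeta-p|>\eps T/2$ for all $\zeta\in X_{s_m}$.

We apply Lemma~\ref{lem:exposed} to $Y_i=X_{s_i}$ and obtain $i$, $\zeta_0$, and
$\nu$. After a second common shift, $\zeta_0=0$. Put
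\[
s=s_i,\qquad S=s_{i+1},\qquad\kappa=\kappa_i,\qquad n=\J^{-1}\nu .
\]
Then $[n,\zeta]=\nu\cdot\zeta$, and the hypotheses of Lemma~\ref{lem:spread} are
satisfied. Let $f^\sharp$ be the function it provides.

Since $p\in N^\sigma$ and $[n,p]\ge\eps|p|/9>0$, the vector $n$ is not in $N$. Thus
$N'=N+\R n$ has dimension $j+1$. More precisely, let $n'=n_0+\tau n$ with
$n_0\in N$ and $|n'|\le C'$. Then $|\tau|\,[n,p]=|[n',p]|\le C'|p|$, and so
\begin{equation}\label{eq:coeff}
|\tau|\le9C'/\eps,\qquad|n_0|\le10C'/\eps\le C .
\end{equation}

\emph{Step 3: The new holes.} We claim that $(f^\sharp,g)$ has
$(\eps/2,C',2s)$-holes along $N'$. Let $t\in[2s,2C's]\subseteq[r,Cr]$ and let
$\ell$ be any Lagrangian subspace. Choose $v\in\ell$ as in \eqref{eq:holes}. Let
$n'=n_0+\tau n$ be as above, let $z\in B(t(v+n'),\eps t/2)$, and put
$\tau_0=-t\tau$. Then $|z|\le3C't\le Ms$, and $|\tau_0|\le Ms$ by
\eqref{eq:coeff}. Since $2s/M\le\eps t/2$,
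\[
B(z+\tau_0n,2s/M)\subseteq B(t(v+n_0),\eps t).
\]
The integral of $|V_gf|$ over this ball is at most $e^{-Cr^2}\le e^{-S^2}$. By
Lemma~\ref{lem:spread}(ii) and the choice of $\beta$, we have
$|V_gf^\sharp(z)|\le e^{-5C's^2}$. Hence
\[
\int_{B(t(v+n'),\,\eps t/2)}|V_gf^\sharp|\le|B_{C's}|\,e^{-5C's^2}
\le e^{-C'(2s)^2},
\]
as claimed.

Since $2s\ge C'$, the induction hypothesis gives $X_{2s}(f^\sharp,g)=\emptyset$.
This contradicts Lemma~\ref{lem:spread}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stft}]
We integrate \eqref{eq:moyal2} over $u\in B_{2r}$. For large $r$, the right-hand
side is then at least $\frac12e^{-2r^2}$. If $X_{2r}$ were empty, the left-hand
side would be at most
\[
e^{-4r^2}\int_{B_{2r}}\int_\Rdd|F(\zeta)G(\zeta-u)|\,d\zeta\,du
\le|B_{2r}|\,e^{-4r^2}.
\]
Hence $X_{2r}\ne\emptyset$ as soon as $r$ exceeds a constant depending on $d$. Let
$C_0=C_0(d,\eps)$ and $r\ge C_0$. By Proposition~\ref{prop:induction}, the pair
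$(f,g)$ does not have $(\eps,C_0,2r)$-holes along $\{0\}$. Thus there are
$t\in[2r,2C_0r]$ and a Lagrangian subspace $\ell$ such that
$\int_{B(tv,\eps t)}|V_gf|>e^{-4C_0r^2}$ for all $v\in\ell$ with $|v|\le1$.
\end{proof}

\section{Uncertainty principles for metaplectic time-frequency representations}
\label{sec:meta}

We first note a reduction. Let $\Omega$ be the matrix in \eqref{eq:normal} and
$c=\max(\|\Omega\|,\|\Omega^{-1}\|)$. Then
\[
B(\Omega^{-1}\lambda,a/c)\subseteq\Omega^{-1}B(\lambda,a)
\subseteq B(\Omega^{-1}\lambda,ca),\qquad
(\Omega^{-1}\Gamma)_{\eps/c^2}\subseteq\Omega^{-1}(\Gamma_\eps).
\]
So the change of variables $\Omega$ affects only the constants in our statements.
The operators $\hat\A$ and $\hat\B$ are unitary and preserve the Schwartz space. By
Lemma~\ref{lem:intrinsic}, we may therefore assume in the proofs that
\begin{equation}\label{eq:reduction}
\W_\bA(f,g)=V^k_gf,\qquad
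\Lag(\bA)=\{\ell\times\{0\}:\ell\subseteq\R^{2k}\text{ Lagrangian}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
If $k=d$, we normalize $f$ and $g$ and apply Theorem~\ref{thm:stft}. Its hypothesis
holds for all large $r$, and the normalizing factor is absorbed by increasing $C$
by $1$.

Let $k<d$. Since $f$ and $g$ are non-zero, there are cubes
$Q,Q'\subseteq\R^{d-k}$ such that
\[
f_0=\int_Qf(\cdot,x_2)\,dx_2\qquad\text{and}\qquad
g_0=\int_{Q'}g(\cdot,-\omega_2)\,d\omega_2
\]
are non-zero in $L^2(\R^k)$. By Fubini's theorem,
\[
V_{g_0}f_0(z_1)=\int_{Q\times Q'}V^k_gf(z_1,z_2)\,dz_2 .
\]
For large $t$, the set $B(z_1,\eps t/2)\times(Q\times Q')$ lies in
$B((z_1,0),\eps t)$, and therefore
\[
\int_{B((z_1,0),\eps t)}|V^k_gf|\ \ge\ \int_{B(z_1,\eps t/2)}|V_{g_0}f_0| .
\]
It remains to apply the first case to $f_0$ and $g_0$, with $\eps/2$ in place of
$\eps$.
\end{proof}

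\begin{proof}[Proof of Theorem~\ref{thm:cones}]
\emph{Alternative I.} Assume \eqref{eq:reduction}, and let
$\Gamma\cap(\ell\times\{0\})=\{0\}$. Choose $\mathcal S\in\Sp(2k,\R)$ that maps
$\{x_1=0\}$ onto $\ell$. Take non-zero $\psi\in C_c^\infty(\R^k)$ and
$\chi\in C_c^\infty(\R^{d-k})$, and set $f=g=(\hat{\mathcal S}\psi)\otimes\chi$.
One of the factors is absent if $k=0$ or $k=d$. By \eqref{eq:cov},
\[
|V^k_gf(z)|=|V_\psi\psi(\mathcal S^{-1}z_1)|\,|\chi(x_2)\chi(-\omega_2)| .
\]
This function is supported within a bounded distance from $\ell\times\{0\}$. Since
$\Gamma$ is closed, there is an $\eps>0$ such that every $v\in\Gamma$ has distance
at least $2\eps|v|$ from $\ell\times\{0\}$. Every $z\in\Gamma_\eps$ then has
distance at least $\eps|z|/2$ from this subspace. Hence $\Gamma_\eps$ meets the
support of $V^k_gf$ in a bounded set.

\emph{Alternative II.} The hypothesis implies that $k\ge1$. Let $C$ be the constant
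of Theorem~\ref{thm:discs} and $\alpha=5C$. Let $f,g$ be non-zero. For large $r$,
take $t$ and $\ell$ from Theorem~\ref{thm:discs}, and choose
$v\in\Gamma\cap\ell$ with $|v|=t$. The ball $B(v,\eps t)$ lies in
$\Gamma_\eps\setminus B_{r/2}$. Thus the integral in \eqref{eq:hardy} is at least
$e^{\alpha r^2/4-Cr^2}=e^{Cr^2/4}$. As $r$ is arbitrarily large, the integral
diverges.
\end{proof}

Next we show that one Lagrangian subspace serves for all $\eps$.

\begin{corollary}[Supports]\label{cor:support}
Let $\bA\in\Sp(4d,\R)$, and let $f,g\in\ltd$ be non-zero. Then there is an
$\ell\in\Lag(\bA)$ with the following property. For every open cone $U$ that meets
$\ell\setminus\{0\}$, there is an $\alpha>0$ such that
\[
\int_U|\W_\bA(f,g)(\lambda)|\,e^{\alpha|\lambda|^2}\,d\lambda=\infty .
\]
In particular, every such $U$ meets the support of $\W_\bA(f,g)$ in an unbounded
set.
\end{corollary}

\begin{proof}
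We may assume that $k\ge1$. Let $\ell(j,r)$ be the subspace that
Theorem~\ref{thm:discs} provides for $\eps=1/j$. The set $\Lag(\bA)$ is compact.
Let $\ell_j$ be a limit point of $\ell(j,r)$ as $r\to\infty$, and let $\ell$ be a
limit point of the $\ell_j$. Suppose that $B(v,3\delta)\subseteq U$ for a unit
vector $v\in\ell$ and some $0<\delta\le\frac12$. Fix $j\ge1/\delta$ such that
$\ell_j$ contains a unit vector in $B(v,\delta)$. For arbitrarily large $r$, the
space $\ell(j,r)$ contains a unit vector $v_r\in B(v,2\delta)$, and then
$B(tv_r,t/j)\subseteq U$. We conclude as in the proof of Alternative~II.
\end{proof}

In concrete cases the criterion is a matter of linear algebra.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(i)] A subspace $L\subseteq\Rdd$ satisfies Alternative~II if and only if
$\dim(L\cap H_\bA)\ge k+1$. In this case every closed half-space of $L$ with the
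origin on its boundary also satisfies Alternative~II.
\item[(ii)] Let $d=2$, $z_j=(x_j,\omega_j)$, and $c>0$. For the short-time Fourier
transform, the cone $\{|z_2|\le c|z_1|\}$ satisfies Alternative~II if and only if
$c\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A subspace of $H_\bA$ of dimension at least $k+1$ has a line in common with
every Lagrangian subspace, and a closed half-space contains half of this line. The
converse is Lemma~\ref{lem:transversal}.

(ii) If $c<1$, the cone meets the Lagrangian subspace
$\{x_2=x_1,\ \omega_2=-\omega_1\}$ only at the origin. Let $c\ge1$. A plane that
meets the cone only at the origin is a graph $z_1=Tz_2$ with $\|T\|<1$. Such a
graph is Lagrangian only if $\det T=-1$, which is impossible.
\end{proof}

\section{A quantitative uncertainty principle}

Because the constant in Theorem~\ref{thm:stft} does not depend on $f$ and $g$,
uniqueness on a cone is automatically stable. This is true for every rank $k$.

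\begin{theorem}[Propagation of smallness]\label{thm:holder}
Let $\bA\in\Sp(4d,\R)$ and let $\Gamma\subseteq\Rdd$ be a closed cone. The
following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma\cap\ell\ne\{0\}$ for all $\ell\in\Lag(\bA)$.
\item[(ii)] For every $0<\eps\le\frac12$ there are $C>0$ and $0<\theta<1$ such
that, for all $R\ge1$ and all $f,g\in\ltd$,
\[
\|\W_\bA(f,g)\|_{L^2(B_R)}\le e^{CR^2}\,
\|\W_\bA(f,g)\|^\theta_{L^2(\Gamma_\eps\setminus B_R)}\,
\big(\|f\|_2\|g\|_2\big)^{1-\theta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) fails, the functions of Alternative~I violate (ii) for large $R$.

Assume (i) and \eqref{eq:reduction}. For almost every $z_2$ with $|z_2|\le R$, the
section $h=V^k_gf(\cdot,z_2)$ is the short-time Fourier transform of two functions
in $L^2(\R^k)$. Let $U=\{z_1:(z_1,z_2)\in\Gamma_\eps\setminus B_R\}$. We show that
\begin{equation}\label{eq:section}
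\|h\|_{L^2(B_R)}\le e^{CR^2}\,\|h\|_{L^2(U)}^\theta\,\|h\|_2^{1-\theta}.
\end{equation}
We may assume that $\|h\|_2=1$ and that $\eta=\|h\|_{L^2(B_R)}$ is positive. Let
$C_1=C(k,\eps/2)$ be the constant of Theorem~\ref{thm:stft}, and define $r>0$ by
\[
r^2=(C_1+2R/\eps)^2+\log(1/\eta).
\]
Theorem~\ref{thm:stft} applies to $h$ and yields $t\in[r,C_1r]$ and $\ell$. Choose
$v\in\ell$ with $|v|=t$ and $(v,0)\in\Gamma$. Since $R\le\eps t/2$, the ball
$B(v,\eps t/2)$ is contained in $U$. By the Cauchy--Schwarz inequality,
\[
\|h\|_{L^2(U)}\ge|B_{C_1r}|^{-1/2}e^{-C_1r^2}\ge e^{-r^2/\theta}
\]
for some $\theta=\theta(k,\eps)\in(0,1)$. Hence
$\|h\|^\theta_{L^2(U)}\ge\eta\,e^{-(C_1+2R/\eps)^2}$, which gives
\eqref{eq:section} with $C=(C_1+2/\eps)^2$.

If $k=d$, we are done. Otherwise we square \eqref{eq:section}, integrate over
$|z_2|\le R$, and apply H\"older's inequality together with
$\|V^k_gf\|_2=\|f\|_2\|g\|_2$.
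\end{proof}

\section{Relaxations and limitations}

\subsection{Sets that are not cones}
In Theorem~\ref{thm:discs} the direction of a hole may change with the scale. For
example, let $U$ be an open set with $2U=U$ that meets $\ell\setminus\{0\}$ for
every $\ell\in\Lag(\bA)$. By compactness there is an $\eps\in(0,\frac14]$ such
that, for all $t>0$ and all $\ell$, the set $U$ contains a ball
$B(\lambda,\eps t)$ with $\lambda\in\ell$ and $t/2\le|\lambda|\le t$. The proof of
Alternative~II then works with $U$ in place of $\Gamma_\eps$. For $d=1$ this
applies to an arbitrarily thin self-similar neighborhood of a logarithmic spiral
that is invariant under doubling.

\subsection{Quadratic representations}
Alternative~II applies in particular to $\W_\bA(f,f)$. For the short-time Fourier
transform and the ambiguity function, the examples in Alternative~I have $f=g$.
The same holds for the Wigner distribution if $\psi$ is chosen even. For these
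three representations the criterion is therefore also necessary in the quadratic
case. Our method says nothing about $\W_\bA(f,f)$ when $k=0$, which is the case of
metaplectic pairs treated in \cite[Sec.~5]{GS2}.

\subsection{Sharpness}
The Gaussians $f=g=\varphi$ show that the power $r^2$ in Theorem~\ref{thm:discs}
and the power $|\lambda|^2$ in \eqref{eq:hardy} cannot be lowered. The examples in
Alternative~I show that the discs cannot have dimension larger than $k$. The
neighborhood $\Gamma_\eps$ cannot be replaced by $\Gamma$. Indeed, the half-space
$\{x\cdot e_1\le0\}$ meets every Lagrangian subspace, but $V_gf$ vanishes on it if
$f$ is supported in $\{x\cdot e_1\ge1\}$ and $g$ in $\{x\cdot e_1\le0\}$.

We do not determine the optimal value of $\alpha$ for a given cone. The constants
in our proof are effective, but each step of the induction adds a double
exponential.

\section{Appendix}

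\begin{proof}[Proof of Lemma~\ref{lem:adapted}]
By the normal form of a skew-symmetric form on a Euclidean space, $N$ has an
orthonormal basis $e_1,\dots,e_l,e_1',\dots,e_m'$ with $m\le l$, in which the only
symplectic products that may be non-zero are $[e_i,e_i']=-[e_i',e_i]=c_i$. Let
\[
\ell_1=\mathrm{span}\{e_1,\dots,e_l\},\qquad H=(\ell_1+\J\ell_1)^\perp .
\]
The space $\ell_1$ is Lagrangian in $\ell_1+\J\ell_1$. The space $H$ is
$\J$-invariant, so it is symplectic and equals $(\ell_1+\J\ell_1)^\sigma$.

Let $\pi_H$ be the orthogonal projection onto $H$. Then $\pi_HN$ is spanned by the
vectors $e_i'-c_i\J e_i$. It is isotropic, because $[e_i',e_j']=0$,
$[\J e_i,\J e_j]=[e_i,e_j]=0$, and $[e_i',\J e_j]=e_i'\cdot e_j=0$. Choose a
Lagrangian subspace $\ell_2$ of $H$ that contains $\pi_HN$. Then $\ell_1+\ell_2$ is
Lagrangian and $\ell_1\perp\ell_2$. For $n\in N$ and $w\in\ell_2$ we have
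$[n,w]=[\pi_Hn,w]=0$, so $\ell_2\subseteq N^\sigma$.
\end{proof}

\begin{lemma}\label{lem:transversal}
Let $L$ be a subspace of dimension at most $k$ in a symplectic space $H$ of
dimension $2k$. Then $L\cap\ell=\{0\}$ for some Lagrangian subspace $\ell$.
\end{lemma}

\begin{proof}
Choose $\ell$ such that $\dim(L\cap\ell)$ is minimal, and suppose that
$0\ne u\in L\cap\ell$. Then $L+\ell\ne H$, so there is an $a\notin L+\ell$ with
$[a,u]\ne0$. The symplectic map $z\mapsto z+[a,z]a$ sends $\ell$ to a Lagrangian
subspace whose intersection with $L$ is $\{z\in L\cap\ell:[a,z]=0\}$. This
contradicts minimality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mehler}]
In terms of the Hermitian form $(w|\zeta)=w\cdot\zeta+i[w,\zeta]$, we have
$\langle\varphi_w,\varphi_\zeta\rangle=e^{\pi(w|\zeta)-\pi(|w|^2+|\zeta|^2)/2}$ and
\[
\langle\rho(u)\varphi_w,\varphi_\zeta\rangle
=\langle\varphi_w,\varphi_\zeta\rangle\,e^{\pi(u|\zeta)-\pi(w|u)-\pi|u|^2/2}.
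\]
Put $a=1/\kappa+1/2$, so that $q=1-1/a$. Since
\[
\int_\Rdd e^{-\pi a|u|^2+\pi(u|\zeta)-\pi(w|u)}\,du=a^{-d}e^{-\pi(w|\zeta)/a},
\]
we obtain
$\langle K\varphi_w,\varphi_\zeta\rangle
=(\kappa a)^{-d}e^{-\pi(1-q^2)|w|^2/2}\langle\varphi_{qw},\varphi_\zeta\rangle$
for all $\zeta$. This is \eqref{eq:mehler}.
\end{proof}

\end{document}
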